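\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\lsm}{\lesssim}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathcal M}
\newcommand{\BB}{\mathcal B}
\newcommand{\mm}{\mathfrak m}
\newcommand{\eps}{\epsilon}

\title[Optimal stability for energy critical wave equations]
{Optimal stability exponents for energy critical wave equations in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal exponents in the long time perturbation theory of the energy-critical nonlinear wave equation on $\R\times\R^d$, $d\ge6$. In the scattering norm, the H\"older estimate of Bulut, Czubak, Li, Pavlovi\'c and Zhang improves to a Lipschitz estimate in every dimension. In the energy norm, stability holds with exponent $\min\{1,\frac8{d-2}\}$, and for $d\ge 11$ no larger exponent is possible on any open set of data. In particular, the flow is locally Lipschitz in the energy space if and only if $d\le10$.
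\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real valued solutions of
\begin{equation*}
(\mathrm{NLW})\qquad
\begin{cases}
\Box u:=u_{tt}-\Delta u=F(u),\\
u[0]:=(u(0),u_t(0))\in\HH:=\dot H^1(\R^d)\times L^2(\R^d),
\end{cases}
\end{equation*}
where $d\ge6$ and
\[
F(u)=\mu|u|^\alpha u,\qquad \alpha=\frac4{d-2},\qquad \mu=\pm1 .
\]
The scaling $u\mapsto\lambda^{-\frac{d-2}2}u(t/\lambda,x/\lambda)$ preserves the equation, the norm of $\HH$, and the scattering norm $S=L_{t,x}^{2(d+1)/(d-2)}$. We write $K(t)f$ for the free wave with data $f\in\HH$.

A stability theorem compares $u$ with a near solution $\tilde u$, which satisfies $\Box\tilde u=F(\tilde u)+e$. Kenig and Merle \cite{KM} proved one for $3\le d\le5$. When $d>6$ the derivative $F'$ is only H\"older continuous. For related equations this difficulty was overcome by Nakanishi \cite{Na} and by Tao and Visan \cite{TV}. For (NLW) it was overcome by Bulut, Czubak, Li, Pavlovi\'c and Zhang \cite{BCLPZ}. Their main result \cite[Theorem 3.6]{BCLPZ} says that if $e$ and $\|K(t)(u[0]-\tilde u[0])\|_S$ have size $\eps$, then
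\[
\|u-\tilde u\|_S\le C\eps^{c}\qquad\text{for some }c=c(d)\in(0,1).
\]
If the data are $\eps$-close in $\HH$, they also obtain a bound $C\eps^{c'}$ in the energy and Strichartz norms, where $c'\in(0,1)$ depends on $d$ and on the size of $\tilde u$ \cite[Corollary 5.6]{BCLPZ}. Rodriguez \cite{Ro} and Duyckaerts, Kenig and Merle \cite[Section 2]{DKM} use versions with more general errors $e$. To our knowledge the true exponents were not known. For the Schr\"odinger equation on the torus, Kwak and Kwon \cite{KK} have shown that a small power in the nonlinearity does limit the H\"older regularity of the flow.

Our purpose is to determine both exponents. We prove the following.
\begin{enumerate}
\item In the scattering norm one can take $c=1$ for all $d\ge6$, under the hypotheses of \cite{BCLPZ}. For exact solutions the reverse inequality holds too (Theorem \ref{thm:main}).
\item In the energy and Strichartz norms one can take
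\[
c'=\theta:=\min\Big\{1,\frac8{d-2}\Big\},
\]
whatever the size of $\tilde u$ (Theorem \ref{thm:main}).
\item For $d\ge11$ the exponent $\frac8{d-2}$ cannot be increased, near any data and at any positive time (Theorem \ref{thm:sharp}).
\end{enumerate}

The first result would be easy if $\Box^{-1}$ mapped $L_{t,x}^{2(d+1)/(d+2)}$ to $S$. This pair lies just outside the range found by Harmse \cite{Ha} and Oberlin \cite{Ob}. We use instead an exotic Strichartz estimate in which one spatial direction has its own Lebesgue exponent. It involves no derivatives, so the low regularity of $F'$ plays no role.

The exponent $\frac8{d-2}$ comes from a wave packet of unit frequency that travels in a tube of width $R$ and length $R^2$. We perturb it by $R$ waves of wavelength $R$ which focus one after another along the tube. A perturbation of norm $\eps\sim R^{-1/2}$ is then as large as the packet inside the tube, and changes it by $R^{-\alpha}\sim\eps^{2\alpha}$.

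For the matching upper bound we must show that this change does not feed a second interaction of the same kind, which would lower the exponent again. We do so by proving that the nonlinear part of $u-\tilde u$ obeys Lipschitz bounds in two further norms. One has a time exponent below $2$. The other is a Lebesgue norm on light cones, modelled on the flux of potential energy (see \cite{SS}).

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes notation and collects linear and nonlinear estimates. The theorems are stated in Section \ref{sec:results}. Section \ref{sec:S} treats the scattering norm. Sections \ref{sec:energy} and \ref{sec:high} treat the energy norm. The counterexample is built in Section \ref{sec:sharp}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Notations}
We set $D=\sqrt{-\Delta}$ and
\[
n=d-1,\qquad p=\frac{2(d+1)}{d-1},\qquad \sigma=\frac{2(d+1)}{d-2},\qquad \gamma=1+\alpha-\theta .
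\]
Thus $\theta=\min\{1,2\alpha\}$, $\gamma=\max\{\alpha,1-\alpha\}$ and $\frac2p+\frac\alpha\sigma=1$. Implicit constants may depend on $d$ and on fixed exponents, and those in $\lsm_A$ also on $A$. Time intervals $I$ start at $0$; negative times follow by time reversal. Functions on $I\times\R^d$ are extended by zero, and
\[
\TT G(t)=\int_{s<t}\frac{\sin((t-s)D)}{D}G(s)\,ds .
\]

The letters $M,N$ denote powers of $2$. We write $f_N=P_Nf=k_N*f$ for the spatial Littlewood--Paley pieces, $f^y=f(\cdot-y)$ and $\delta_yf=f^y-f$. Since $k_N$ has mean zero,
\begin{equation}\label{diff1}
f_N=\int k_N(y)\,\delta_yf\,dy .
\end{equation}
If a norm $B$ is invariant under spatial translations, then $\|\delta_yf_M\|_B\lsm\min\{1,M|y|\}\|f_M\|_B$. Hence, for $0<\varsigma<1$,
\begin{equation}\label{diff2}
\|f_M\|_B\le M^{-\varsigma}c_M\ \ \forall M
\quad\Longrightarrow\quad
\|\delta_yf\|_B\lsm\langle Ny\rangle N^{-\varsigma}\tilde c_N\ \ \forall N,
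\end{equation}
where $\tilde c_N=\sum_M\min\{M/N,N/M\}^{\min\{\varsigma,1-\varsigma\}}c_M$ satisfies $\|\tilde c\|_{\ell^2}\lsm\|c\|_{\ell^2}$.

For a unit vector $\omega$, the norm $L^r_\perp L^\rho_\omega$ is the $L^\rho$ norm along lines parallel to $\omega$, followed by the $L^r$ norm on $\omega^\perp$. We write $L_\perp^{r,\ell}$ if the outer norm is a Lorentz norm. A Fourier multiplier is \emph{adapted to $\omega$} if its symbol is supported in $\{|\xi\cdot\omega|\ge|\xi|/2\}$. Fix a finite smooth partition of unity $1=\sum_j\Gamma_j$, homogeneous of degree zero, subordinate to cones of aperture $\frac1{10}$. Any two of the $\Gamma_j$ are adapted to a common $\omega$, namely the bisector of the smaller angle between the axes of their cones.

\subsection{Function spaces}
A pair $(q,r)$ is \emph{admissible} if $2\le q\le\infty$ and $\frac2q+\frac nr=\frac n2$. With $s(q,r)=\frac d2-\frac dr-\frac1q$, define on $I\times\R^d$
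\begin{gather*}
\|u\|_{S}=\|u\|_{L^\sigma_{t,x}},\qquad
\|G\|_{\NN}^2=\sum_NN\|G_N\|_{L^{p'}_{t,x}}^2,\\
\|u\|_{\dot S^1}^2=\sum_N\ \sup_{(q,r)\text{ admissible}}N^{-2s(q,r)}\big(N\|u_N\|_{L_t^qL_x^r}+\|\partial_tu_N\|_{L_t^qL_x^r}\big)^2 .
\end{gather*}
By Minkowski's inequality, $\dot S^1$ dominates the norm with the same name in \cite{BCLPZ}, and in particular $\sup_t\|u[t]\|_\HH$. Moreover,
\begin{equation}\label{Ncompare}
\|G\|_\NN\lsm\|G\|_{L_t^{p'}\dot B^{1/2}_{p',2}}\lsm\|D^{1/2}G\|_{L^{p'}_{t,x}}.
\end{equation}

We call a norm $Z(J)$ \emph{divisible} if it is a finite sum of expressions $(\sum_N\|f\|^2_{L^q(J;B_N)})^{1/2}$, where $2\le q<\infty$ and the $B_N$ are spatial seminorms. The norm $S$ is an example. The $q$-th power of such an expression is continuous and, by Minkowski's inequality, superadditive in the interval $J$. So if $\|f\|_{Z(I)}\le A$, then $I$ splits into $O_{A,\eta}(1)$ consecutive intervals $I_j$ with $\|f\|_{Z(I_j)}\le\eta$. We combine this with the elementary implication, valid for finite $x_j\ge0$,
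\begin{equation}\label{gronwall}
x_j\le B+\tfrac12\sum_{1\le i\le j}x_i\ \ \forall j\quad\Longrightarrow\quad x_j\le2^jB\ \ \forall j .
\end{equation}

\begin{lem}[Mixed embeddings]\label{lem:emb}
Suppose that
\begin{equation}\label{good}
2\le q<\infty,\qquad \frac2q+\frac nr<\frac n2,\qquad r\le\rho<\infty,
\end{equation}
and put $\varsigma=\frac1q+\frac nr+\frac1\rho-\frac{d-2}2$. There is a divisible norm $Z$, dominated by $\dot S^1$, such that for every $\omega$
\begin{align*}
\|u\|_{L^q_tL^r_\perp L^\rho_\omega}\lsm\|u\|_{L^q_tL^{r,2}_\perp L^\rho_\omega}&\lsm\|u\|_Z&&\text{if }\varsigma=0,\\
\|\delta_yu\|_{L^q_tL^r_\perp L^\rho_\omega}&\lsm|y|^\varsigma\|u\|_Z&&\text{if }0\le\varsigma<1 .
\end{align*}
\end{lem}

\begin{proof}
Let $(q,r_0)$ be admissible, so that $r_0<r$. Put $c_N=N^{1-s(q,r_0)}\|u_N\|_{L^q_tL^{r_0}_x}$ and $\|u\|_Z=\|c\|_{\ell^2}$. Young's inequality gives
\[
\|u_N(t)\|_{L^{r_1}_\perp L^\rho_\omega}\lsm N^{\frac d{r_0}-\frac n{r_1}-\frac1\rho}\|u_N(t)\|_{r_0}\qquad(r_1\ge r_0).
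\]
With $r_1=r$ we get $\|u_N\|_{L^q_tL^r_\perp L^\rho_\omega}\lsm N^{-\varsigma}c_N$, and the case $\varsigma>0$ follows from \eqref{diff2}. If $\varsigma=0$, real interpolation between two values of $r_1$ on either side of $r$ gives $\dot B^{1-s(q,r_0)}_{r_0,2}\subset L^{r,2}_\perp L^\rho_\omega$. Now take the $L^q_t$ norm and use Minkowski's inequality.
\end{proof}

The choice $q=r=\rho=\sigma$ gives $\|u\|_S\lsm\|u\|_{\dot S^1}$.

\subsection{Strichartz estimates}
We use the homogeneous and retarded Strichartz estimates for admissible pairs, endpoints included \cite{KT}. They give
\begin{equation}\label{str}
\begin{gathered}
\|K(t)f+\TT(G_1+G_2)\|_{\dot S^1}\lsm\|f\|_\HH+\|G_1\|_\NN+\|G_2\|_{L^1_tL^2_x},\\
\|\TT G\|_{L^p_{t,x}}\lsm\|G\|_{L^{p'}_{t,x}} .
\end{gathered}
\end{equation}
A \emph{wave of frequency $N$ and size $c$} is a sum of boundedly many functions
\[
e^{\pm itD}f+\int e^{\pm i(t-s)D}h(s)\,ds,\qquad \|f\|_2+N^{s(\tilde q,\tilde r)}\|h\|_{L_t^{\tilde q'}L_x^{\tilde r'}}\le c .
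\]
Here $(\tilde q,\tilde r)$ is admissible, the integral is over $s<t$ or over $s>t$, and $f,h$ have Fourier support in $|\xi|\sim N$. Such a wave has $L^p_{t,x}$ norm $O(N^{1/2}c)$. Since $\tilde q'\le2$, the dual Strichartz estimate and the Christ--Kiselev lemma \cite{CK} give the following \emph{transfer principle}. An estimate for free waves of frequency $N$ in a norm $L^q_tB$ with $q>2$, possibly after multiplication by a fixed function of $(t,x)$, extends to all waves of frequency $N$.

Let $\Pi$ be a multiplier with symbol in $C_c^\infty(\R^d\setminus0)$. By stationary phase, the kernel $\mathcal K_t$ of $e^{itD}\Pi$ satisfies
\begin{equation}\label{kernel}
|\mathcal K_t(x)|\lsm_L\langle t\rangle^{-n/2}\langle|t|-|x|\rangle^{-L}\qquad\text{for every }L .
\end{equation}

\begin{lem}[Anisotropic decay]\label{lem:disp}
If $\Pi$ is adapted to $\omega$, then
\begin{equation}\label{disp}
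\|e^{itD}\Pi f\|_{L^\infty_\perp L^\rho_\omega}\lsm\langle t\rangle^{-n/2}\|f\|_{L^1_\perp L^\rho_\omega},\qquad1\le\rho\le\infty .
\end{equation}
If $\Gamma_j$ is adapted to $\omega$, $(q,r)$ is admissible with $q>2$, and $\phi$ is a wave of frequency $N$ and size $c$, then
\begin{equation}\label{aniso}
\|\Gamma_j\phi\|_{L^q_tL^r_\perp L^2_\omega}\lsm N^{1/q}c .
\end{equation}
\end{lem}

\begin{proof}
By nonstationary phase, $\mathcal K_t(x)$ decays rapidly in $|t|+|x|$ outside the region $|x\cdot\omega|\ge|t|/4$, $|x|\le2|t|$. In this region the derivative of $|x|$ in the direction $\omega$ has modulus at least $\frac18$. So by \eqref{kernel} the integral of $|\mathcal K_t|$ over any line parallel to $\omega$ is $O(\langle t\rangle^{-n/2})$. This proves \eqref{disp}. Take $\rho=2$ and interpolate with the conservation of $L^2$. The usual $TT^*$ argument and scaling give \eqref{aniso} for free waves, and the transfer principle gives the general case.
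\end{proof}

Put $Y_m^\omega=L_\perp^{2/(1+2m)}L_\omega^{2/(1-2m)}$ and $\bar r=\frac{2d}{d-3}$. In the next proof we interpolate decay and Strichartz estimates at a fixed time separation, as Foschi \cite{Fo} and Taggart \cite{Ta} do for isotropic norms.

\begin{lem}[Exotic Strichartz estimates]\label{lem:exotic}
Let $\Gamma=\Gamma_j$ be adapted to $\omega$.
\begin{enumerate}
\item[(a)] If $m=\frac1{2(d-2)}$, then $\|\Gamma\TT G\|_S\lsm\|G\|_{L^2_tY^\omega_m}$.
\item[(b)] If $m=\frac1{2d}$, $\frac12\le\frac1b\le\frac12+\frac1d$ and $\frac1{\tilde b}=\frac1b+\frac1d$, then
\[
\|\Gamma\TT G_N\|_{L^b_tL^{\bar r}_x}\lsm\|G_N\|_{L^{\tilde b}_tY^\omega_m}\qquad\text{uniformly in }N .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Interpolate the homogeneous Strichartz estimate with the case $\rho=\infty$ of \eqref{disp}, giving the latter the weight $2m$ (Riesz--Thorin for mixed norms \cite{BP}). After rescaling we find that, if $\frac2{q_1}=n(\frac12-m-\frac1{r_1})$ and $0\le\frac1{q_1}\le\frac12-m$, then for all $\tau>0$
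\begin{equation}\label{piece}
\Big\|\frac{\sin tD}D\Gamma P_Nf\Big\|_{L^{q_1}([\tau,2\tau];L^{r_1})}\lsm N^a\langle N\tau\rangle^{-nm}\|f\|_{Y^\omega_m},
\end{equation}
where $a=s(q_1,r_1)-1+(d-2)m$.

In case (a) take $r_1=\sigma$ and $\frac1{q_1}=\frac1\sigma-\frac m2$, and put $(b,\tilde b)=(\sigma,2)$. Then $a=\frac{1+m}2$ and $nm=\frac12+m$. Since $0<a<nm$, the constants in \eqref{piece} sum over $N$ to $O(\tau^{-a})$. In case (b) take $r_1=\bar r$ and $\frac1{q_1}=\frac12-m$. Then $a=nm=\frac12-m$, and the constant is $O(\tau^{-a})$ for each $N$. In both cases $1<\tilde b<b<q_1$, and the relevant propagator $U(t)$ obeys
\[
\|U(t)f\|_{L^{q_1}([\tau,2\tau];L^{r_1})}\lsm\tau^{\frac1{q_1}+\nu-1}\|f\|_{Y_m^\omega},\qquad\nu=\frac1{\tilde b}-\frac1b .
\]

We sum over dyadic $\tau$ by Hedberg's argument \cite{He}. Let $h\ge0$ with $\|h\|_{L^{b'}(\R)}=1$. Then
\[
\int h(t)\int_{s<t}\|U(t-s)G(s)\|_{r_1}\,ds\,dt
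\lsm\int\|G(s)\|_{Y^\omega_m}\sum_\tau\tau^\nu\Big(\frac1\tau\int_{s+\tau}^{s+2\tau}h^{q_1'}\Big)^{1/q_1'}ds .
\]
Let $h^*$ be the $q_1'$-th root of the Hardy--Littlewood maximal function of $h^{q_1'}$. As $q_1'<b'$, we have $\|h^*\|_{b'}\lsm1$, and the last factor above is $O(\min\{h^*(s),\tau^{-1/b'}\})$. Since $0<\nu<1/b'$, the sum over $\tau$ is $O(h^*(s)^{1-\nu b'})$. This is bounded in $L^{\tilde b'}$, which finishes the proof.
\end{proof}

\subsection{Nonlinear estimates}
As in \cite[Lemma 2.10]{BCLPZ}, we handle fractional derivatives of the nonlinearity through differences. From \eqref{diff1}, \eqref{diff2} and $|\delta_yF(u)|\lsm(|u|+|u^y|)^\alpha|\delta_yu|$ we get
\begin{equation}\label{chain}
\|F(u)\|_\NN\lsm\|u\|_S^\alpha\|u\|_{\dot S^1}.
\end{equation}

\begin{lem}\label{lem:point}
Let $w=u-v$ and $V_y=(|u|+|v|+|u^y|+|v^y|)^\alpha$. For $\alpha\le\vartheta\le1$,
\[
|\delta_y(F(u)-F(v))|\lsm V_y|\delta_yw|+|w|^\vartheta|\delta_yv|^{1+\alpha-\vartheta}.
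\]
\end{lem}

\begin{proof}
The difference equals
\[
[F(v^y+w^y)-F(v^y+w)]+[F(v+\delta_yv+w)-F(v+\delta_yv)-F(v+w)+F(v)].
\]
The first bracket is $O(V_y|\delta_yw|)$. The second is symmetric in $w$ and $\delta_yv$. As $F'$ is $\alpha$-H\"older, it is both $O(|w||\delta_yv|^\alpha)$ and $O(|w|^\alpha|\delta_yv|)$. Take a geometric mean.
\end{proof}

\section{Statements of main results}\label{sec:results}

We take the local theory from \cite[Theorems 3.3 and 3.4, Lemma 3.5]{BCLPZ}. Every $f\in\HH$ generates a unique maximal solution $u$ with $u[\cdot]\in C_t\HH$. On compact subintervals of its lifespan, $u\in S$ and $F(u)\in L^{p'}_t\dot B^{1/2}_{p',2}$, so $u\in\dot S^1$ by \eqref{Ncompare} and \eqref{str}. The solution continues as long as its $S$ norm stays bounded. We write $\Phi_t(f)=u[t]$.

\begin{thm}[Long time perturbation]\label{thm:main}
Let $d\ge6$ and $E,E'>0$. There are $\eps_0>0$ and $C$, depending only on $d,E,E'$, with the following property. Let $\Box\tilde u=F(\tilde u)+e$ on $I\times\R^d$, let $f\in\HH$, and assume
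\begin{enumerate}
\item[(a)] $\|\tilde u\|_{\dot S^1(I)}\le E$;
\item[(b)] $\|f-\tilde u[0]\|_\HH\le E'$;
\item[(c)] $\eps:=\|K(t)(f-\tilde u[0])\|_{S(I)}+\|e\|_{\NN(I)}\le\eps_0$.
\end{enumerate}
Then the solution $u$ of \textup{(NLW)} with data $f$ exists on $I$, and
\begin{align}
\|u-\tilde u\|_{S(I)}&\le C\eps,\label{mainS}\\
\|u-\tilde u\|_{\dot S^1(I)}&\le C\big(\|f-\tilde u[0]\|_\HH+\|e\|_{\NN(I)}\big)^{\min\{1,\frac8{d-2}\}}.\label{mainH}
\end{align}
If $e=0$, then also $\eps\le C\|u-\tilde u\|_{S(I)}$.
\end{thm}

\begin{rem}
The hypotheses of \cite[Theorem 3.6]{BCLPZ} imply ours. There one assumes that $D^{1/2}e$ is small in $L^{p'}_{t,x}$, that $\tilde u[t]$ is bounded in $\HH$, and that $D^{1/2}\tilde u$ is bounded in $L^p_{t,x}$. As in \cite[Lemma 5.5]{BCLPZ}, interpolation bounds $\|\tilde u\|_S$, and the fractional chain rule bounds $\|D^{1/2}F(\tilde u)\|_{L^{p'}_{t,x}}$. Now use \eqref{Ncompare} and \eqref{str}.
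\end{rem}

The last assertion of the theorem shows that the exponent in \eqref{mainS} is optimal. So is the exponent in \eqref{mainH} for $d\le10$, as one sees at $t=0$. The next theorem covers the other dimensions.

\begin{thm}[Optimality]\label{thm:sharp}
Let $d\ge11$ and $T>0$. Suppose that the solution with data $f\in\HH$ exists on $[0,T]$, and let $\mathcal U\subset\HH$ be any neighborhood of $f$. There is $c>0$ such that, for all small $\eps>0$, there are $g,g'\in\mathcal U$ whose solutions exist on $[0,T]$ and satisfy
\[
\|g-g'\|_\HH=\eps,\qquad\|\Phi_T(g)-\Phi_T(g')\|_\HH\ge c\,\eps^{\frac8{d-2}} .
\]
\end{thm}

\section{Long time perturbation in the scattering norm}\label{sec:S}

The propositions and lemmas of Sections \ref{sec:S}--\ref{sec:high} refer to two functions on $I\times\R^d$ with
\begin{equation}\label{standing}
\Box u=F(u),\qquad\Box v=F(v)+e,\qquad\|u\|_{\dot S^1}+\|v\|_{\dot S^1}+\|e\|_\NN\le A .
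\end{equation}
No smallness is assumed. We write $G=F(u)-F(v)$ and
\[
w=u-v=w^0+z,\qquad w^0=K(t)w[0]-\TT e,\qquad z=\TT G .
\]

\begin{prop}\label{prop:S}
We have $\|w\|_S\lsm_A\|w^0\|_S$ and $\|w^0\|_S\lsm_A\|w\|_S$.
\end{prop}

\begin{proof}
Let
\[
\frac1q=\frac{3(d-2)}{8(d+1)},\qquad\frac1r=\frac1q+\frac18,\qquad\frac1\rho=\frac1q-\frac18 .
\]
Since $n(\frac12-\frac1r)=\frac{9(d-1)}{8(d+1)}>\frac2q$, this triple satisfies \eqref{good}. It has $\varsigma=0$. With $m=\frac1{2(d-2)}=\frac\alpha8$ we have
\[
\frac\alpha q+\frac1\sigma=\frac12,\qquad\frac\alpha r+\frac1\sigma=\frac12+m,\qquad\frac\alpha\rho+\frac1\sigma=\frac12-m .
\]
Apply Lemma \ref{lem:exotic}(a) to each $\Gamma_j$, and then use $|G|\lsm(|u|+|v|)^\alpha|w|$, H\"older's inequality and Lemma \ref{lem:emb}. For every interval $J\subset I$ this gives
\[
\|\TT(1_JG)\|_{S}\lsm\big(\|u\|_{Z(J)}+\|v\|_{Z(J)}\big)^\alpha\|w\|_{S(J)} .
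\]
Taking $J=I$ proves the second claim. For the first, split $I$ into $O_A(1)$ intervals $I_j$ on which the $Z$ norms are small. On $I_j$ we have $w=w^0+\sum_{i\le j}\TT(1_{I_i}G)$, so \eqref{gronwall} applies to $x_j=\|w\|_{S(I_j)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, except for \eqref{mainH}]
Take $\eps_0\le1$. Let $J=[0,T]\subset I$ lie in the lifespan of $u$, with $\|u-\tilde u\|_{S(J)}\le1$. Then $\|u\|_{S(J)}\lsm1+E$. Subdividing $J$ and using \eqref{str}, \eqref{chain} and \eqref{gronwall}, we see that \eqref{standing} holds on $J$ with $v=\tilde u$ and $A=A(d,E,E')$. Proposition \ref{prop:S} gives $\|u-\tilde u\|_{S(J)}\le C\eps$, which is at most $\frac12$ if $\eps_0$ is small. By continuity in $T$ and the continuation criterion, $u$ exists on $I$, and \eqref{standing} and \eqref{mainS} hold on $I$. The lower bound for $e=0$ is the second claim of Proposition \ref{prop:S}.
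\end{proof}

\section{Long time perturbation in the energy norm}\label{sec:energy}

Put $\eps_*=\|w[0]\|_\HH+\|e\|_\NN$. Then $\|w^0\|_{\dot S^1}\lsm\eps_*\lsm A$, and $\|w\|_S\lsm_A\eps_*$ by Proposition \ref{prop:S}. We may assume $\eps_*>0$. It remains to deduce from \eqref{standing} that
\begin{equation}\label{goal}
\|w\|_{\dot S^1}\lsm_A\eps_*^\theta .
\end{equation}
By \eqref{chain} and Duhamel's formula,
\begin{equation}\label{vwave}
v_N\text{ is a wave of frequency }N\text{ and size }c_N/N,\qquad\|c\|_{\ell^2}\lsm_A1 .
\end{equation}
For an interval $J\subset I$ define
\[
\BB_J(f)=\sup\sum_N\int|k_N(y)|\iint_{J\times\R^d}|f|^\theta|\delta_yv|^\gamma|\phi_N|\,dx\,dt\,dy .
\]
The supremum is over all families of waves $\phi_N$ of frequency $N$ and size $g_N$ with $\|g\|_{\ell^2}\le1$. Since $\theta\le1$, $\BB_J$ is subadditive.

\begin{lem}\label{lem:reduce}
$\|\TT(1_JG)\|_{\dot S^1}\lsm(\|u\|_{S(J)}+\|v\|_{S(J)})^\alpha\|w\|_{\dot S^1(J)}+\BB_J(w)$.
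\end{lem}

\begin{proof}
Write $\TT$ in terms of $e^{\pm i(t-s)D}$, choose an admissible pair for each $N$, and dualize. It then suffices to bound $\sum_N|\iint_{J\times\R^d}G_N\overline{\phi_N}|$ for families $\phi_N$ as above. Insert \eqref{diff1} and apply Lemma \ref{lem:point} with $\vartheta=\theta$. The second term of that lemma contributes $\BB_J(w)$. For the first use H\"older's inequality, $\|\phi_N\|_{L^p_{t,x}}\lsm N^{1/2}g_N$, and \eqref{diff2} for $w$ with $B=L^p_{t,x}$ and $\varsigma=\frac12$.
\end{proof}

\begin{lem}\label{lem:tri}
Let $d\ge7$. There is a divisible norm $Z$ with $\|v\|_{Z(I)}\lsm_A1$ such that
\[
\BB_J(f)\lsm\|f\|_{\dot S^1(J)}^\theta\|v\|_{Z(J)}^\gamma .
\]
\end{lem}

\begin{proof}
Here $\frac12\le\gamma<1$. We may replace $v$ by $\Gamma_jv$ and $\phi_N$ by $\Gamma_k\phi_N$, with both multipliers adapted to the same $\omega$. Put
\[
h_N=1_J|\Gamma_k\phi_N|\int|k_N(y)||\delta_y\Gamma_jv|^\gamma dy .
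\]
Let $1/a_\pm=\gamma\pm\delta$, with $\delta>0$ so small that $q_\pm=(1+\gamma)a_\pm\in(2,\infty)$. Let $(q_\pm,r_\pm)$ be admissible and $b_\pm=r_\pm/(1+\gamma)$. Define
\[
c'_N=\sum_\pm N^{1-1/q_\pm}\|\Gamma_jv_N\|_{L^{q_\pm}(J;L^{r_\pm}_\perp L^2_\omega)} .
\]
The sum of $\|c'\|_{\ell^2}$ over the finitely many $(j,k)$ is equivalent to a divisible norm $\|v\|_{Z(J)}$. It is $O_A(1)$ by \eqref{aniso} and \eqref{vwave}. By H\"older's inequality, \eqref{diff2} and \eqref{aniso},
\[
\|h_N\|_{L_t^{a_\pm}L_\perp^{b_\pm}L_\omega^{2/(1+\gamma)}}\lsm N^{\pm\delta}(\tilde c'_N)^\gamma g_N .
\]

We sum in $N$ by real interpolation, in the spirit of \cite{KT}. The Lions--Peetre formulas \cite[\S\S1.18.4, 1.18.6]{Tr} state that
\begin{align*}
(L^{a_-}(B_-),L^{a_+}(B_+))_{\frac12,a}&=L^a((B_-,B_+)_{\frac12,a}),&\tfrac2a&=\tfrac1{a_-}+\tfrac1{a_+},\\
(L^{b_-}(B),L^{b_+}(B))_{\frac12,a}&=L^{b,a}(B),&\tfrac2b&=\tfrac1{b_-}+\tfrac1{b_+},
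\end{align*}
for Banach spaces $B,B_\pm$ and exponents in $(1,\infty)$ with $b_-\ne b_+$. In our case $a=1/\gamma$ and $\frac1b=\frac{1+\gamma}2-\frac{2\gamma}n$. Therefore
\[
\Big\|\sum_Nh_N\Big\|_{L_t^{1/\gamma}L_\perp^{b,1/\gamma}L_\omega^{2/(1+\gamma)}}
\lsm\|(\tilde c')^\gamma g\|_{\ell^{1/\gamma}}\le\|(\tilde c')^\gamma g\|_{\ell^{2/(1+\gamma)}}\lsm\|v\|_{Z(J)}^\gamma .
\]
H\"older's inequality in Lorentz spaces now yields
\[
\iint|f|^\theta\sum_Nh_N\lsm\|f\|^\theta_{L^q(J;L_\perp^{r,q}L_\omega^{2q})}\|v\|_{Z(J)}^\gamma,\qquad q=\frac\theta{1-\gamma},\quad\frac\theta r=\frac{1-\gamma}2+\frac{2\gamma}n .
\]
We have $q=\frac1{1-\alpha}\ge2$ for $d\le10$ and $q=2$ for $d\ge10$. In both cases $n(\frac12-\frac1r)=\frac12+\frac3{2q}$, and so $r\le4\le2q$. Thus $(q,r,2q)$ satisfies \eqref{good} with $\varsigma=0$. Lemma \ref{lem:emb} and $L^{r,2}\subset L^{r,q}$ finish the proof.
\end{proof}

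\begin{proof}[Proof of \eqref{goal} for $d\le10$]
Here $\theta=1$. If $d\ge7$, split $I$ into $O_A(1)$ intervals on which $\|u\|_S$, $\|v\|_S$ and $\|v\|_Z$ are small. By Lemmas \ref{lem:reduce} and \ref{lem:tri}, \eqref{gronwall} applies to $x_j=\|w\|_{\dot S^1(I_j)}$ with $B\lsm\eps_*$. If $d=6$, argue in the same way with
\[
\|G\|_{L^1_tL^2_x}\lsm(\|u\|_{L^2_tL^4_x}+\|v\|_{L^2_tL^4_x})\|w\|_{L^2_tL^4_x}
\]
and Lemma \ref{lem:emb} for the triple $(2,4,4)$.
\end{proof}

For $d\ge11$ we have $\theta=2\alpha<1$. Lemma \ref{lem:reduce} and \eqref{gronwall}, followed by Lemma \ref{lem:tri} for $w^0$, give
\begin{equation}\label{left}
\|w\|_{\dot S^1}\lsm_A\eps_*+\BB_I(w^0)+\BB_I(z)\lsm_A\eps_*^{2\alpha}+\BB_I(z).
\end{equation}
Applying Lemma \ref{lem:tri} to $z$ would not close the estimate, because $\theta<1$.

\section{The nonlinear part in dimensions $d\ge11$}\label{sec:high}

In this section $d\ge11$, and we show that $\BB_I(z)\lsm_A\eps_*^{2\alpha}$.

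\subsection{A gain of time integrability}
For $0<\beta\le\frac1d$ let
\[
\|f\|_{X_\beta}^2=\sum_MM^{2\beta}\|f_M\|^2_{L^b_tL^{\bar r}_x},\qquad\frac1b=\frac12+\beta .
\]

\begin{prop}\label{prop:time}
For each $0<\beta\le\frac1d$ we have $\|z\|_{X_\beta(I)}\lsm_A\eps_*$.
\end{prop}

\begin{proof}
We claim that there is a divisible norm $Z$, dominated by $\dot S^1$, such that for every decomposition $w=f^0+f^1$
\begin{equation}\label{Xclaim}
\|\TT(1_JG)\|_{X_\beta}\lsm\Xi\,\big(\|f^0\|_{\dot S^1(J)}+\|f^1\|_{X_\beta(J)}\big),\qquad\Xi=(\|u\|_{Z(J)}+\|v\|_{Z(J)})^\alpha .
\end{equation}
The choice $(f^0,f^1)=(w,0)$ then shows that $\|z\|_{X_\beta}$ is finite. The choice $(w^0,z)$, subdivision and \eqref{gronwall} give the proposition.

To prove the claim, put $\beta_0=0$, $\beta_1=\beta$ and $\frac1{b_i}=\frac12+\beta_i$. For $i\in\{0,1\}$ and $\vartheta\in\{-d^{-2},\beta\}$ let $\kappa=(\frac32+\beta_i-\vartheta)/d$. Since $\kappa\ge1/n$ and $\vartheta\le\beta$, Bernstein's inequality gives
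\[
\|f^i_M\|_{L^{b_i}(J;L^{2/(1-2\kappa)})}\le M^{-\vartheta}a_M,\qquad\|a\|_{\ell^2}\lsm\|f^0\|_{\dot S^1(J)}+\|f^1\|_{X_\beta(J)} .
\]
Let $m=\frac1{2d}$ and $\tilde b$ be as in Lemma \ref{lem:exotic}(b), and define $(q,r,\rho)$ by
\[
\frac\alpha q=\beta-\beta_i+\frac1d,\qquad\frac\alpha r=\kappa+m,\qquad\frac\alpha\rho=\kappa-m .
\]
By H\"older's inequality, $\||\psi|^\alpha f\|_{L^{\tilde b}_tY_m^\omega}\le\|\psi\|^\alpha_{L^q_tL^r_\perp L^\rho_\omega}\|f\|_{L^{b_i}_tL_x^{2/(1-2\kappa)}}$. The triple satisfies \eqref{good}, because $0<\frac\alpha q\le\frac2d<\frac\alpha2$, $\kappa>m$, and
\[
\alpha\Big(\frac2q+\frac nr\Big)=2+2(\beta-\beta_i)+\frac nd(\beta_i-\vartheta)\le2+\frac2d+\frac1{d^2}<\frac{\alpha n}2 .
\]
Its index is $\varsigma=(\beta-\vartheta)/\alpha\in[0,1)$. So Lemma \ref{lem:emb} yields, on $J$,
\begin{align*}
\|V_y\,\delta_yf^i_M\|_{L^{\tilde b}_tY^\omega_m}&\lsm\Xi\min\{1,M|y|\}M^{-\beta}a_M,\\
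\||\delta_yv|^\alpha f^i_M\|_{L^{\tilde b}_tY^\omega_m}&\lsm\Xi\,|y|^{\beta-\vartheta}M^{-\vartheta}a_M .
\end{align*}
Now use \eqref{diff1} and Lemma \ref{lem:point} with exponent $1$ on $w$. Taking $\vartheta=-d^{-2}$ for $M\le N$ and $\vartheta=\beta$ for $M>N$, we obtain
\[
N^\beta\|G_N\|_{L^{\tilde b}(J;Y^\omega_m)}\lsm\Xi\sum_M\min\big\{(M/N)^{1/d^2},(N/M)^\beta\big\}a_M .
\]
Lemma \ref{lem:exotic}(b) and Young's inequality for sequences give \eqref{Xclaim}.
\end{proof}

\subsection{Estimates on light cones}
For $X=(t_0,x_0)$ and $h>0$, let $\mm_{X,h}$ be $h^{-1}$ times Lebesgue measure on $\{||t-t_0|-|x-x_0||\le h\}$. Define
\[
\mm(\Omega)=\sup_{X,h}\mm_{X,h}(\Omega),\qquad\|f\|_{\MM^a}=\sup_{X,h}\|f\|_{L^a(\mm_{X,h})},
\]
and $\|f\|_{\MM^{a,\infty}}=\sup_{\lambda>0}\lambda\,\mm(\{|f|>\lambda\})^{1/a}$. These quantities are translation invariant, and the norms scale like $L^a(\R^d)$. Write $2^*=\frac{2d}{d-2}$ and $2_*=\frac{2d}{d+2}$.

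We need two simple facts. First, a time slice of $\mm_{X,h}$ gives mass $O(R^{d-1})$ to any ball of radius $R$, and so does the surface measure of any sphere. Since $|f_N|^a\lsm(N^d\langle N\cdot\rangle^{-2d})*|f_N|^a$, it follows that
\begin{equation}\label{trace0}
\|f_N\|_{\MM^a}\lsm N^{1/a}\|f_N\|_{L^a_{t,x}},\qquad\int_{|x|=r}|f_N|^2\,dS\lsm N\|f_N\|_{L^2_x}^2 .
\end{equation}
Second, if $1\le a_0<2^*$, then
\begin{equation}\label{weak}
\|f\|_{\MM^{2^*,\infty}}\lsm\sup_N\ \max_{a\in\{a_0,\infty\}}N^{\frac da-\frac{d-2}2}\|f_N\|_{\MM^a}.
\end{equation}
Indeed, let the right side be $1$. Given $\lambda$, choose $N_0$ with $N_0^{(d-2)/2}\sim\lambda$ so that $\sum_{N\le N_0}|f_N|\le\lambda/2$. Chebyshev's inequality in $\MM^{a_0}$ for the other frequencies gives $\mm(\{|f|>\lambda\})\lsm N_0^{-d}\sim\lambda^{-2^*}$. Taking $a_0=p$ and using \eqref{trace0}, we find
\begin{equation}\label{fluxS}
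\|f\|_{\MM^{2^*,\infty}}\lsm\|f\|_{\dot S^1}.
\end{equation}

The next lemma expresses the fact that a wave which starts far from a light cone, and reaches it quickly, must cross it quickly.

\begin{lem}\label{lem:cross}
Let $s\in\R$ and $\tau,h\ge1$. Let $f\in L^2$, and if $h>1$ assume that $f$ vanishes where $||s|-|x||<h$. Let $\psi=e^{\pm i(t-s)D}\Pi f$ with $\Pi=D^{-1}P_1$. Then
\[
\int_{||x|-s|\le2\tau}|\psi(|x|,x)|^2dx\lsm\frac\tau h\,\frac{|s|+\tau}{|s|+h}\,\|f\|_2^2 .
\]
\end{lem}

\begin{proof}
Write $\underline Y(x)=Y(|x|,x)$. For a half-wave $Y=e^{\pm i(t-s)D}Y(s)$ of frequency $\sim1$, \eqref{trace0} and the energy flux inequality give
\begin{equation}\label{flux}
\int_{||x|-s|\le4\tau}|\underline Y|^2dx\lsm\tau\|Y(s)\|_2^2,\qquad\|\nabla\underline Y\|_2\lsm\|Y(s)\|_2 .
\end{equation}
The first bound settles the case $h=1$. Let $h>1$. By density we may assume that $f$ has compact support. Put $Q=t^2-|x|^2$, $Q_s=s^2-|x|^2$ and $g=f/Q_s$. Then
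\[
\|g\|_2\lsm\frac{\|f\|_2}{h(|s|+h)},\qquad\|[\Pi,Q_s]g\|_2\lsm\|\langle x\rangle g\|_2\lsm\frac{\|f\|_2}h .
\]
Let $Y$ and $\Psi$ be the half-waves with $Y(s)=\Pi g$ and $\Psi(s)=Q_s\Pi g$. By \eqref{flux}, the difference $\psi-\Psi$ contributes $O(\tau h^{-2}\|f\|_2^2)$, which is acceptable. Also $\|\Psi(s)\|_2\lsm\|f\|_2$.

Let $\mathcal S=t\partial_t+x\cdot\nabla$, $Y_2=-D^{-2}Y$ and $B=(2\mathcal S+d-1)\partial_tY_2$. Then $B$ is a half-wave, $\partial_t^2Y_2=Y$, and
\[
\Box(QY)=(4\mathcal S+2d+2)Y=2\partial_tB=\Box((t-s)B).
\]
Hence $QY-(t-s)B$ is a free wave. Its space-time Fourier support lies in that of $Y$, and it equals $\Psi(s)$ at time $s$. So it equals $\Psi$. With $r=|x|$, the chain rule and $\Box Y_2=0$ give
\[
\Delta\underline{Y_2}=\Big[2(\partial_t+\partial_r)\partial_tY_2+\frac{d-1}r\partial_tY_2\Big]_{t=r}=\frac{\underline B}r .
\]
Since $Q$ vanishes on the cone, we conclude that $\underline\Psi=-r(r-s)\Delta\underline{Y_2}$.

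Let $\chi(r)\ge0$ be a standard cutoff equal to $1$ for $|r-s|\le2\tau$ and to $0$ for $|r-s|\ge4\tau$. The function $\zeta=\chi(r)r(r-s)$ satisfies $|\zeta|+\tau|\nabla\zeta|\lsm\tau(|s|+\tau)$. Integrating by parts and using \eqref{flux},
\[
\int\chi|\underline\Psi|^2dx=\int\nabla\underline{Y_2}\cdot\nabla\big(\zeta\overline{\underline\Psi}\big)dx\lsm\tau(|s|+\tau)\|g\|_2\|f\|_2 .\qedhere
\]
\end{proof}

\begin{lem}\label{lem:cone}
There is $a_0\in(2,2^*)$ such that for every $\eta>0$, every $a\in[a_0,\infty]$ and every function $H$,
\[
N^{\frac da-\frac{d-2}2}\|\TT H_N\|_{\MM^a}\le\eta\|H\|_{\MM^{2_*,\infty}}+C_\eta\|H\|_{L_{t,x}^{\sigma/(1+\alpha)}} .
\]
\end{lem}

\begin{proof}
By scaling take $N=1$. Write $\TT P_1=\sum_{\tau=1,2,4,\dots}\TT_\tau$, where $\TT_\tau$ is the part with $\tau\le t-s<2\tau$ (with $0\le t-s<2$ if $\tau=1$). By \eqref{kernel} the kernel of $\TT_\tau$ has $L^1_{t,x}$ norm $O(\tau^{1+n/2})$, and
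\begin{equation}\label{M1}
\|\TT_\tau H\|_\infty\lsm\tau^{-n/2}\|H\|_{\MM^1}.
\end{equation}

\emph{Step 1.} We show that
\begin{equation}\label{M2}
\|\TT_\tau H\|_{\MM^2}\lsm\tau\log^{3/2}(2\tau)\|H\|_{\MM^2}.
\end{equation}
Each $\mm_{X,h}$ is dominated by a constant times an average of the measures $dx$ on half-cones $t=t_1\pm|x-x_0|$. After a translation it suffices to bound the $L^2(dx)$ norm on $t=\pm|x|$. We treat $t=|x|$; the other case uses the time reflection of Lemma \ref{lem:cross}.

For $h=2,4,\dots,4\tau$ let $H^h(s,y)$ be the part of $H$ where $h\le||s|-|y||<2h$, and let $H^1$ be the part where $||s|-|y||<2$. Then $\|H^h\|^2_{L^2_{t,x}}\lsm h\|H\|_{\MM^2}^2$. Uniformly in $t$,
\[
\int_{|t-s|\le2\tau}\frac{|s|+\tau}{|s|+h}\,ds\lsm\tau\log(2\tau).
\]
Apply Cauchy--Schwarz in $s$ with this weight, and then Lemma \ref{lem:cross}. We get
\[
\int|\TT_\tau H^h(|x|,x)|^2dx\lsm\tau\log(2\tau)\,\frac\tau h\|H^h\|_{L^2_{t,x}}^2\lsm\tau^2\log(2\tau)\|H\|_{\MM^2}^2 .
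\]
There are $O(\log 2\tau)$ values of $h$. On the remaining part of $H$ we have $||s|-|y||\ge8\tau$. If $t=|x|$ and $|t-s|\le2\tau$, this forces $|x-y|\ge\frac34||s|-|y||\ge3|t-s|$, so the kernel decays rapidly in $x-y$. By Cauchy--Schwarz, the square of this contribution is $\lsm\iint\langle|s|-|y|\rangle^{-2}|H|^2\lsm\|H\|^2_{\MM^2}$. This proves \eqref{M2}.

\emph{Step 2.} Let $\|H\|_{\MM^{2_*,\infty}}=1$. Split $H$ into the part $H^\flat$ where $|H|\le\lambda$ and the rest $H^\sharp$. Then
\[
\|H^\flat\|_{\MM^2}^2\lsm\lambda^{2-2_*},\qquad\|H^\sharp\|_{\MM^1}\lsm\lambda^{1-2_*}.
\]
Given $\ell>0$, use \eqref{M1} to choose $\lambda$ with $\tau^{-n/2}\lambda^{1-2_*}\sim\ell$ and $|\TT_\tau H^\sharp|\le\ell/2$. By \eqref{M2},
\[
\mm(\{|\TT_\tau H|>\ell\})\lsm\ell^{-2}\tau^2\log^3(2\tau)\,(\tau^{n/2}\ell)^{-\alpha}=\ell^{-2^*}\tau^{-\alpha/2}\log^3(2\tau).
\]
Also $\|\TT_\tau H\|_{\MM^{2_*,\infty}}\lsm\tau^{1+n/2}$ by Minkowski's inequality. These two weak type bounds give $\|\TT_\tau H\|_{\MM^{a_0}}\lsm\tau^{-\delta}$ for some $\delta\in(0,\frac12)$, provided $a_0<2^*$ is close enough to $2^*$. Splitting at $\lambda=\tau^{-(d+2)/2}$ instead gives
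\[
\|\TT_\tau H\|_\infty\lsm\tau^{1+n/2}\lambda+\tau^{-n/2}\lambda^{1-2_*}\lsm\tau^{-1/2}.
\]
Hence $\|\TT_\tau H\|_{\MM^a}\lsm\tau^{-\delta}\|H\|_{\MM^{2_*,\infty}}$ for all $a\ge a_0$. For $\tau_0$ large, the sum over $\tau>\tau_0$ is bounded by the first term in the lemma.

The kernel of $\sum_{\tau\le\tau_0}\TT_\tau$ lies in $L^1_{t,x}\cap L^\infty_{t,x}$, and $\sigma/(1+\alpha)<2$. Young's inequality and \eqref{trace0} bound this part by the second term.
\end{proof}

\begin{prop}\label{prop:cone}
For every $M$ we have $\|z_M\|_{\MM^{2^*}}+M^{-\frac{d-2}2}\|z_M\|_\infty\lsm_A\eps_*$.
\end{prop}

\begin{proof}
We have $|G|\lsm(|u|+|v|)^\alpha|w|$. H\"older's inequality for weak norms and \eqref{fluxS} give $\|G\|_{\MM^{2_*,\infty}}\lsm_A\|w\|_{\MM^{2^*,\infty}}<\infty$. Also $\|G\|_{L_{t,x}^{\sigma/(1+\alpha)}}\lsm_A\|w\|_S\lsm_A\eps_*$. Apply \eqref{fluxS} to $w^0$, and \eqref{weak} and Lemma \ref{lem:cone} to $z$. This gives
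\[
\|w\|_{\MM^{2^*,\infty}}\lsm_A\eps_*+\eta\|w\|_{\MM^{2^*,\infty}}+C_\eta\eps_* .
\]
For small $\eta$ we conclude that $\|w\|_{\MM^{2^*,\infty}}\lsm_A\eps_*$. Now apply Lemma \ref{lem:cone} with $a=2^*$ and $a=\infty$.
\end{proof}

The cone norms enter through the following estimate. It is a light cone version of the weighted $L^2$ estimates with Morrey weights of Ruiz and Vega \cite{RV}.

\begin{lem}\label{lem:cap}
Let $\Omega\subset\R^{1+d}$ be measurable and $q>2$. If $\phi$ is a wave of frequency $N$ and size $c$, then
\[
\|1_\Omega\phi\|_{L^q_tL^2_x}\lsm\big(N^n\,\mm(\Omega)^2\big)^{\frac1{(d+1)q}}c .
\]
\end{lem}

\begin{proof}
By scaling take $N=1$. Consider first free waves and $q=2$. The corresponding $TT^*$ operator is $H\mapsto1_\Omega\int e^{\pm i(t-s)D}\Pi(1_\Omega H)(s)\,ds$, with $\Pi$ a frequency cutoff. On $L^2_{t,x}$, its part with $|t-s|\le\tau$ has norm $O(\tau)$. By \eqref{kernel} and Schur's test, the rest has norm $O(\tau^{-n/2}\mm(\Omega))$. Choose $\tau=\mm(\Omega)^{2/(d+1)}$. Interpolation with the $L^\infty_tL^2_x$ bound gives the case $q>2$, and the transfer principle applies.
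\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}
Recall that $\theta=2\alpha$ and $\gamma=1-\alpha$. Put
\[
\nu=\frac{\alpha\bar r}2=\frac{\alpha d}{d-3},\qquad\Lambda_0=(1-\alpha)\frac{d+1}{d-1}=1-\frac{\alpha(d+4)}{2(d-1)} .
\]
For $\Lambda$ near $\Lambda_0$ define $q,b,\beta,\kappa$ by
\[
q=\frac{2-\alpha}\Lambda,\qquad\frac1b=\frac12+\beta=\frac{1-\Lambda}\nu,\qquad\kappa=2\alpha-\nu-\frac{\alpha d\Lambda}{d+1}.
\]
At $\Lambda=\Lambda_0$ one finds
\[
q>2,\qquad\beta=\frac{d-6}{d(d-1)}\in\Big(0,\frac1d\Big),\qquad\kappa=\frac{2\alpha(d-6)}{(d-1)(d-2)(d-3)}>0 .
\]
Fix $\delta>0$ so small that $0<\Lambda<1$, $q>2$, $0<\beta<\frac1d$ and $\kappa>0$ for $\Lambda=\Lambda_0\pm\delta$. By Proposition \ref{prop:time}, for both of these values,
\[
\|z_M\|_{L^b(I;L^{\bar r})}\le\eps_*M^{-\beta}a_M,\qquad\|a\|_{\ell^2}\lsm_A1 .
\]

For dyadic $\ell$ let $\lambda=\ell\eps_*M^{(d-2)/2}$, and let $\Omega\subset I\times\R^d$ be the set where $\lambda<|z_M|\le2\lambda$. By Proposition \ref{prop:cone}, $\Omega$ is null unless $\ell\lsm_A1$, and $\mm(\Omega)\lsm_A\ell^{-2^*}M^{-d}$. Hence
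\[
\Theta:=\big(N^n\,\mm(\Omega)^2\big)^{\frac1{d+1}}\lsm_AM^{-1}(N/M)^{\frac n{d+1}}\ell^{-\frac{\alpha d}{d+1}} .
\]
By Chebyshev's inequality, the time slices $\Omega_t$ satisfy
\[
\big\||\Omega_t|^{\alpha/2}\big\|_{L_t^{1/(1-\Lambda)}}\le\big(\lambda^{-1}\|z_M\|_{L^b(I;L^{\bar r})}\big)^\nu\le(a_M/\ell)^\nu M^{-(3+\alpha-\Lambda)} .
\]
Lemma \ref{lem:cap} gives $\|1_\Omega\phi_N\|_{L^q_tL^2_x}\lsm\Theta^{1/q}g_N$. We also apply it to the pieces of $v$, using \eqref{vwave}. Then \eqref{diff2}, with the norm $\sup_{y'}\|1_\Omega f^{y'}\|_{L^q_tL^2_x}$ and $\varsigma=1-\frac n{(d+1)q}$, gives
\[
\|1_\Omega\delta_yv\|_{L^q_tL^2_x}\lsm\langle Ny\rangle\Theta^{1/q}N^{-1}\tilde c_N .
\]
Apply H\"older's inequality, first in $x$ and then in $t$. Since $\lambda^{2\alpha}=(\ell\eps_*)^{2\alpha}M^4$, we obtain
\begin{align*}
\int|k_N(y)|\iint_\Omega&|z_M|^{2\alpha}|\delta_yv|^{1-\alpha}|\phi_N|\,dx\,dt\,dy\\
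&\lsm\lambda^{2\alpha}\big\||\Omega_t|^{\alpha/2}\big\|_{L_t^{1/(1-\Lambda)}}\Theta^\Lambda N^{\alpha-1}\tilde c_N^{1-\alpha}g_N\\
&\lsm_A\eps_*^{2\alpha}\,\ell^{\kappa}\,(N/M)^{\frac n{d+1}(\Lambda-\Lambda_0)}\,a_M^\nu\,\tilde c_N^{1-\alpha}g_N .
\end{align*}
The sum over $\ell\lsm_A1$ converges because $\kappa>0$. Take $\Lambda=\Lambda_0-\delta$ if $M\le N$ and $\Lambda=\Lambda_0+\delta$ if $M>N$. We have $|z|^{2\alpha}\le\sum_M|z_M|^{2\alpha}$ and $\nu\ge\alpha$. So Young's and H\"older's inequalities for sequences give
\[
\BB_I(z)\lsm_A\eps_*^{2\alpha}\|a^\nu\|_{\ell^{2/\alpha}}\|\tilde c\|_{\ell^2}^{1-\alpha}\lsm_A\eps_*^{2\alpha}.
\]
With \eqref{left} this proves \eqref{goal}, and Theorem \ref{thm:main} follows.\qed

\section{Optimality of the H\"older exponent}\label{sec:sharp}

We prove Theorem \ref{thm:sharp}. Below $R$ is large, $c_0>0$ is a small constant depending on $d$, and $\mathbf e=(1,0,\dots,0)$. Space-time norms and integrals are over $t>0$ unless indicated.

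\emph{Step 1. The wave packet.} Let $0\le\chi\in C_c^\infty(\{|\xi|<1\})$ with $\int\chi=1$, and put
\[
U(t,x)=R^{d/2}\operatorname{Re}\int e^{i(x\cdot\xi-t|\xi|)}\chi(R(\xi-\mathbf e))\,d\xi .
\]
This is a free wave of frequency $\sim1$ with $\|U(t)\|_2+\|U_t(t)\|_2\lsm1$. The trivial bound and \eqref{disp} with $\rho=\infty$ give $\|U(t)\|_\infty\lsm R^{-d/2}\langle t/R^2\rangle^{-n/2}$. Hence $\iint|U|^a\lsm R^{2-d(a-2)/2}$ whenever $(a-2)n>2$. In particular
\begin{equation}\label{Ubounds}
\iint|U|^{2+\alpha}\lsm R^{-\alpha},\qquad\|U\|_{L^p_{t,x}}\lsm R^{-\frac1{d+1}},\qquad\|U\|_S\lsm R^{-\frac12}.
\end{equation}
For integers $1\le k\le c_0R$ consider the disjoint sets
\[
Q_k=\{|t-kR|\le c_0R,\ |x-t\mathbf e|\le c_0R\}.
\]
On the support of the integrand $|\xi|-\xi_1=O(R^{-2})$. So on $Q_k$ we have $U=R^{-d/2}(\cos(x_1-t)+O(c_0))$, and therefore $\iint_{Q_k}U^2\gtrsim R$.

\emph{Step 2. The perturbation.} Let $\psi=\cos(tD)\varphi$, where $\varphi$ is a real Schwartz function of frequency $\sim1$ with $\varphi(0)=2$. The free waves
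\[
\psi_k(t,x)=R^{-\frac{d-2}2}\psi(t/R-k,\,x/R-k\mathbf e)
\]
have energy $\sim1$, and $\psi_k\ge R^{-(d-2)/2}$ on $Q_k$. Let $W^\iota=\sum_k\iota_k\psi_k$ with independent random signs $\iota_k$. Orthogonality of the signs and Jensen's inequality give $\mathbb E\|W^\iota[0]\|_\HH^\alpha\lsm R^{\alpha/2}$. At each point $|W^\iota|\ge|\psi_k|$ with probability at least $\frac12$, so
\[
\mathbb E\iint|W^\iota|^\alpha U^2\gtrsim\sum_kR^{-2}\cdot R\gtrsim1 .
\]
Choose signs for which $W^\iota\neq0$ and $\iint|W^\iota|^\alpha U^2\gtrsim R^{-\alpha/2}\|W^\iota[0]\|_\HH^\alpha$, and normalize. We obtain a free wave $W$ of frequency $\sim1/R$ with
\begin{equation}\label{Wbounds}
\|W[0]\|_\HH=1,\qquad\iint|W|^\alpha U^2\gtrsim R^{-\alpha/2}.
\end{equation}
The Strichartz estimates give $\|W\|_S\lsm1$ and $\|W\|_{L^p_{t,x}}\lsm R^{1/2}$.

\emph{Step 3. The first iterate.} For real $a,b$,
\[
\mu\,(F(a+b)-F(a-b))\,b=(1+\alpha)b^2\int_{-1}^1|a+sb|^\alpha ds\ge|a|^\alpha b^2 .
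\]
Fix $\rho\in(0,1]$, and define $R$ by $\eps=C_1\rho R^{-1/2}$. By \eqref{Wbounds},
\[
\mu\iint\big(F(\eps W+\rho U)-F(\eps W-\rho U)\big)U\gtrsim\rho\eps^\alpha R^{-\alpha/2}=C_1^\alpha\rho^{1+\alpha}R^{-\alpha}.
\]
On the other hand $|\iint F(\pm\rho U)U|\lsm\rho^{1+\alpha}R^{-\alpha}$ by \eqref{Ubounds}. Fix $C_1=C_1(d)$ large. Then for one choice of sign, the free waves $L=\pm\rho U$ and $L'=L+\eps W$ satisfy
\begin{equation}\label{first}
\Big|\iint(F(L')-F(L))U\Big|\ge2\rho^{1+\alpha}R^{-\alpha}.
\end{equation}

\emph{Step 4. The nonlinear solutions.} Let $\eps$ be small, so that $R$ is large. We have $\|L\|_S\lsm R^{-1/2}$ and $\|L\|_{L^p_{t,x}}\lsm1$. By Theorem \ref{thm:main} with $\tilde u=0$, the solution $u$ with data $L[0]$ exists for all $t\ge0$, lies in $\dot S^1$, and has $\|u\|_S\lsm R^{-1/2}$. On bounded time intervals $u\in L_t^\infty H^1_x\subset L^p_{t,x}$, and \eqref{str} gives $\|u-L\|_{L^p_{t,x}}\lsm\|u\|_S^\alpha\|u\|_{L^p_{t,x}}$. It follows that $\|u-L\|_{L^p_{t,x}}\lsm R^{-\alpha/2}$ on $t>0$. Hence
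\[
\Big|\iint(F(u)-F(L))U\Big|\lsm(\|u\|_S+\|L\|_S)^\alpha\|u-L\|_{L^p_{t,x}}\|U\|_{L^p_{t,x}}\lsm R^{-\alpha-\frac1{d+1}} .
\]
The same argument applies to the solution $u'$ with data $L'[0]$. For small $\eps$, \eqref{first} now gives
\begin{equation}\label{second}
\Big|\iint(F(u')-F(u))U\Big|\ge\rho^{1+\alpha}R^{-\alpha}\sim\rho^{1-\alpha}\eps^{2\alpha}.
\end{equation}

\emph{Step 5. Adding the background.} Let $f^\lambda$ be the data of the solution generated by $f$, rescaled so that $[0,T]$ becomes $[0,\lambda T]$. Let $u_\lambda$ and $u'_\lambda$ be the solutions with data $f^\lambda+L[0]$ and $f^\lambda+L'[0]$. For $\eps\le\rho$ these data are within $O(\rho)$ of $f^\lambda$. We take $\rho$ small, depending only on $f,T,\mathcal U$. Then they lie in $\mathcal U$ after scaling back. Moreover, by Theorem \ref{thm:main}, $u_\lambda$ and $u_\lambda'$ exist on $[0,\lambda T]$ with $\dot S^1$ norms bounded uniformly in $\lambda$.

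Fix $\eps$ and let $\lambda\to\infty$. For each $T_0$,
\[
\|K(t)f^\lambda\|_{S([0,T_0])}=\|K(t)f\|_{S([0,T_0/\lambda])}\to0 .
\]
By \eqref{mainS}, $u_\lambda\to u$ in $S([0,T_0])$, so $F(u_\lambda)\to F(u)$ in $L^{\sigma/(1+\alpha)}([0,T_0]\times\R^d)$. Since $U$ has frequency $\sim1$,
\[
\Big|\int_{T_0}^{\lambda T}\!\!\int F(u_\lambda)U\Big|\lsm\|F(u_\lambda)\|_{\NN([0,\lambda T])}\|U\|_{L^p(\{t>T_0\})}.
\]
By \eqref{chain} this tends to $0$ as $T_0\to\infty$, uniformly in $\lambda$. The same holds for $u'_\lambda$. Therefore
\begin{equation}\label{limit}
\int_0^{\lambda T}\!\!\int(F(u'_\lambda)-F(u_\lambda))U\longrightarrow\iint(F(u')-F(u))U .
\end{equation}

Finally, let $w=u'_\lambda-u_\lambda$ and $\mathcal P(t)=\int(w_tU-wU_t)\,dx$. The left side of \eqref{limit} equals $\mathcal P(\lambda T)-\mathcal P(0)$. Here $\mathcal P(0)=0$, because $W$ and $U$ have disjoint Fourier supports, and $|\mathcal P(t)|\lsm\|w[t]\|_\HH$. By \eqref{second}, for large $\lambda$,
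\[
\|w[0]\|_\HH=\eps,\qquad\|w[\lambda T]\|_\HH\gtrsim\rho^{1-\alpha}\eps^{\frac8{d-2}} .
\]
Scaling back to $[0,T]$ proves Theorem \ref{thm:sharp}.\qed

\end{document}
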